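\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\renewcommand{\qedsymbol}{{\bf qed}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LG}{\mathbf G}
\newcommand{\LH}{\mathbf H}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\alg}{\mathfrak A}
\newcommand{\ga}{\boldsymbol\alpha}
\newcommand{\gc}{\boldsymbol\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}
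\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}
\title{Non-Existence of the Ashtekar-Lewandowski Measure\\ for General Smooth Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For compact connected structure groups and manifolds of dimension at least three, the holonomy algebra of all piecewise smooth loops is shown to have a faithful diffeomorphism-invariant state if and only if the group is abelian. Likewise, for non-abelian groups the Ashtekar-Lewandowski measure has no invariant extension from immersive to general smooth loops. This answers a question of Ashtekar and Lewandowski in the negative. In fact, one fixed open and dense subset of the spectrum is a null set for every invariant measure. For $SU(2)$, every invariant measure lives on generalized connections whose parallel transports along contractible immersive loops generate a virtually abelian group. The proof combines property (T) of $SL(3,\Z)$ with smooth loops whose parallel transports evaluate Boolean formulas. The description of the spectrum by homomorphisms of the hoop group is shown to fail as well.
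\end{abstract}

\section{Introduction}

The kinematics of loop gravity rests on a diffeomorphism-invariant measure on a space of generalized connections. Ashtekar and Isham \cite{AI} introduced this space as the spectrum of the $C^*$-algebra generated by the Wilson functions of all piecewise smooth loops. Ashtekar and Lewandowski \cite{AL} restricted attention to piecewise analytic loops. For these, they identified the spectrum with the homomorphisms from the hoop group to the structure group, modulo conjugation, and constructed a faithful invariant measure. For $U(1)$ they obtained the same results with all piecewise $C^1$ loops, and at the end of their introduction they asked whether this is possible for non-abelian groups too. The subsequent results pointed to a positive answer. Baez and Sawin \cite{BS} extended the measure to piecewise immersive paths by means of webs. Lewandowski and Thiemann \cite{LT} and Fleischhack \cite{Fweb} analyzed the parallel transports along webs; for semisimple groups these are independent, so that smooth connections are dense among all homomorphisms \cite{AM,Freg,Fweb}. Using hyphs, Fleischhack \cite{Fhyph} defined a measure on the space of homomorphisms for finite products of non-selfintersecting edges of any smoothness. General smooth loops, however, may stop and turn infinitely often, and none of these constructions covers them. Tlas \cite{Tlas} has determined when two such loops have the same parallel transports, but to our knowledge the question about the measure has remained open.

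In this article we show that the answer is negative for every non-abelian compact connected group and every manifold of dimension at least three. There is no faithful invariant measure, and the measures of Ashtekar-Lewandowski and of Baez-Sawin have no invariant extension. Both facts follow from Theorem \ref{thm:main}: in the support of an invariant measure, the parallel transports along contractible immersive loops never generate a dense subgroup of any simple factor of the structure group. For $SU(2)$, the group needed for gravity, they must generate a virtually abelian group. No continuity of the measure in the loops is assumed. So some restriction on the loops, beyond smoothness, is a necessary part of the non-abelian theory.

The reason is the following. A smooth connection has almost trivial parallel transports along tiny loops, whereas an invariant measure does not distinguish tiny loops from large ones. For immersive loops these two facts are compatible. A single smooth loop, however, can run through infinitely many tiny loops, and in a non-abelian group it can process their parallel transports in a nonlinear way. We use this to turn the two facts into a contradiction.

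After fixing the setting, we show in Section \ref{sect:words} that words in a compact simple group can act as error-correcting Boolean gates. The use of commutators for this purpose goes back to Maurer and Rhodes \cite{MR} and Barrington \cite{Bar} in the case of finite groups; the same device gives the independence of webs in \cite{LT} and \cite[Theorem 4.1]{Fweb}. In Section \ref{sect:reports} we use the gates to compute with real numbers. In Section \ref{sect:flows} we derive from a fixed point theorem of Bader, Gelander and Monod \cite{BGM} a local rule that shrinks a flow on a Kazhdan group without changing its divergence. Bounded flows are a familiar obstruction to invariant means, see Block and Weinberger \cite{BW}. Section \ref{sect:plane} is the core of the paper: there we construct such a flow and read it off from smooth loops. The main theorem follows in Section \ref{sect:main}. The appendix treats the description of the spectrum, using the almost laws of Thom \cite{Thom}.

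\section{Preliminaries}

Throughout, $M$ is a connected manifold of dimension $d\geq3$, $\LG$ is a compact connected Lie group, and $\A$ is the space of smooth connections in a principal $\LG$-bundle $P$ over $M$. Neutral elements of groups are denoted by $e$. A path is a continuous and piecewise $C^\infty$ map $[0,1]\to M$. It is called \df{immersive} iff it is an immersion on each of its finitely many closed pieces. Identities between products of paths are meant up to reparametrizations and retracings.

Let $\mathcal L_p$ be the set of all loops based at $p\in M$. After trivializing the fibre over $p$, parallel transport assigns to $A\in\A$ a map $h_A:\mathcal L_p\to\LG$ with $h_A(\gamma\gamma')=h_A(\gamma)h_A(\gamma')$. The closure in $\LG^{\mathcal L_p}$ of the set of these maps and their conjugates is the compact space $\Ab_p$ of \df{generalized connections}. A \df{cylindrical function} is a function $A\mapsto f(h_A(\gc))$ on $\A$, where $\gc$ is an $n$-tuple in $\mathcal L_p$ and $f\in C(\LG^n)$ is invariant under simultaneous conjugation. The \df{holonomy algebra} $\alg$ is the closure of the cylindrical functions in the supremum norm. It does not depend on $p$, and for $SU(2)$ it is the algebra of \cite{AI}.

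By the Stone-Weierstrass theorem, $\alg$ is the algebra of conjugation-invariant continuous functions on $\Ab_p$. So the states of $\alg$ are the conjugation-invariant Radon probability measures on $\Ab_p$, and the faithful states are those of full support. Given a state, we regard $h(\gc)$ as a random variable. Its law does not change if the base point of $\gc$ is moved along some path.

\begin{definition}
A state is \df{invariant} iff $h(\gc)$ and $h(\phi\gc)$ have the same law for every finite tuple $\gc$ of loops with common base point and every diffeomorphism $\phi$ of $M$ that is connected to the identity by a compactly supported isotopy.
\end{definition}

By a \df{chart} we mean an open subset of $M$ identified with the whole of $\R^d$. Every orientation-preserving diffeomorphism of $\R^d$ is smoothly isotopic to the identity. Cutting off the vector field of the isotopy, we see that on any compact set it agrees with some $\phi$ as above. Hence, for an invariant state and loops in a chart, the law of $h(\gc)$ is preserved by all orientation-preserving diffeomorphisms of $\R^d$.

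The measure of Baez and Sawin \cite{BS} defines an invariant state on the subalgebra of $\alg$ generated by immersive loops. We call it the \df{uniform state}. On analytic manifolds it extends the state of \cite{AL}. Under either state, the parallel transports along triangles in an (analytic) chart that meet only in a common vertex are independent and Haar distributed.

Finally, $\LH$ always denotes a compact connected Lie group with simple Lie algebra and trivial center. Such a group is simple as an abstract group. A \df{simple factor} of $\LG$ is a continuous epimorphism $\pi:\LG\to\LH$. It exists iff $\LG$ is non-abelian.

\section{Words in Simple Groups}
\label{sect:words}

We equip $\LH$ with the metric $\dist$ given by the Killing form. It is invariant under the compact group $\Aut\LH$ of continuous automorphisms. A subset of $\LH^m$ is called \df{saturated} iff it is invariant under the diagonal action of $\Aut\LH$. A word in $m$ letters (and their inverses) defines an $\Aut\LH$-equivariant map $\LH^m\to\LH$. A tuple in $\LH^n$ is called \df{generating} iff it generates a dense subgroup.

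\begin{lemma}
\label{lem:open}
Generating tuples exist. For every $n$ they form an open subset of $\LH^n$.
\end{lemma}
\begin{proof}
For the existence, take topological generators of finitely many tori whose Lie algebras span the Lie algebra $\mathfrak h$ of $\LH$.

By Jordan's theorem there is a $J\geq1$ such that $J$-th powers commute in every finite subgroup of $\LH$. We claim that $r$ is generating iff the $\Ad r_i$ act irreducibly on $\mathfrak h$ and $[v(r)^J,w(r)^J]\neq e$ for some words $v,w$. These conditions are necessary, because $\mathfrak h$ is simple and every element of $\LH$ is a $J$-th power. They are sufficient, because then the closed subgroup generated by $r$ is infinite, so that its Lie algebra is a nonzero invariant subspace. Both conditions are open.
\end{proof}

From now until the end of Section \ref{sect:plane} we fix a generating tuple $r^*\in\LH^n$, ordered such that $r^*_1\neq e$.

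\subsection{Gates}

\begin{definition}
Given $\delta>0$ and $r\in\LH^n$, an element $u\in\LH$ is called \df{false} iff $\dist(u,e)<\delta$, and \df{$r$-true} iff $\dist(u,r_1)<\delta$.
\end{definition}

\begin{proposition}
\label{prop:gates}
There are $\delta>0$, a compact saturated neighbourhood $R$ of $r^*$ and words $W_\wedge,W_\vee$ in $n+2$ letters, such that for all $r\in R$ and $u,v\in\LH$:
\begin{enumerate}
\item $r$ is generating, and $\dist(r_1,e)>2\delta$.
\item $W_\wedge(r,u,v)$ is false if $u$ or $v$ is false, and $r$-true if both are $r$-true.
\item $W_\vee(r,u,v)$ is $r$-true if $u$ or $v$ is $r$-true, and false if both are false.
\end{enumerate}
\end{proposition}
Note that in the cases with ``or'' the other argument is an arbitrary element of $\LH$.
\begin{proof}
Put $\tau:=r_1^*$. At first we allow constants from $\LH$ in our words.
\begin{itemize}
\item Exact gate

The words with constants $N(u,v)$ that satisfy $N(e,v)=N(u,e)=e$ for all $u,v$ form a group, which is stable under conjugation by constants. Their values at $(\tau,\tau)$ thus form a normal subgroup of $\LH$. It contains $[\tau,c\tau c^{-1}]$ for every $c\in\LH$. Not all these commutators are trivial, since the conjugates of $\tau$ generate $\LH$ and $\tau$ is not central. By simplicity we can choose $N$ with $N(\tau,\tau)=\tau$.

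\item Error correction

The map $Q(u):=N(u,u)$ fixes $e$ and $\tau$, and its differential vanishes at $e$. The map $\iota(u):=u^{-1}\tau$ interchanges $e$ and $\tau$. Therefore $F:=\iota\circ Q\circ\iota\circ Q$ fixes $e$ and $\tau$, and its differential vanishes at both points. Put
\[
N_\wedge(u,v):=F(N(u,v)),\qquad N_\vee(u,v):=F\bigl(\iota(N(\iota u,\iota v))\bigr).
\]
If $u$ or $v$ is $2\delta$-close to $e$, then $N(u,v)$ is $O(\delta)$-close to $e$, uniformly in the other argument. Hence $N_\wedge(u,v)$ is $O(\delta^2)$-close to $e$. The other three cases in 2.\ and 3.\ are analogous, with $\tau$ in place of $r_1$. Fix $\delta<\frac14\dist(\tau,e)$ so small that all these errors are below $\delta/3$.

\item Elimination of constants

Approximating the constants by words in $r^*$, we get words $W_\wedge,W_\vee$ such that, for $r=r^*$, the maps $W_\wedge(r,\cdot,\cdot)$ and $W_\vee(r,\cdot,\cdot)$ have uniform distance less than $\delta/3$ from $N_\wedge$ and $N_\vee$. This persists on a compact neighbourhood $R'$ of $r^*$, which we choose to consist of generating tuples with $\dist(r_1,\tau)<\delta/3$. The assertions hold on $R'$, and by equivariance on $R:=(\Aut\LH)R'$.\qedhere
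\end{itemize}
\end{proof}

We keep $\delta$, $R$, $W_\wedge$ and $W_\vee$ fixed. Observe that $(e,\ldots,e)\notin R$.

\subsection{Tests}

\begin{definition}
A \df{test} is a pair $(K_0,K_1)$ of disjoint compact saturated subsets of some $\LH^m$.
\end{definition}

\begin{proposition}
\label{prop:tests}
For every test $(K_0,K_1)$ there is a word $W$ in $n+m$ letters such that, for all $r\in R$, the element $W(r,u)$ is false if $u\in K_0$ and $r$-true if $u\in K_1$.
\end{proposition}
\begin{proof}
If $K_0$ or $K_1$ is empty, take the word $r_1$ or the empty word, respectively. Otherwise let $x=(r,u)\in R\times K_0$ and $x'=(r',u')\in R\times K_1$. The closure of the set of all $(W(x),W(x'))$ is a subgroup of $\LH\times\LH$ that projects onto both factors. By simplicity it is either $\LH\times\LH$ or the graph of a continuous automorphism. The latter would map $u$ to $u'$, which is impossible. So some word is false at $x$ and $r'$-true at $x'$. Both conditions are open in the respective point.

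Fix $x'$. By compactness we find finitely many words that are all true near $x'$, and such that at each point of $R\times K_0$ one of them is false. Combining them by $W_\wedge$, we get a word that is false on all of $R\times K_0$ and true near $x'$. Now cover $R\times K_1$ by finitely many of these neighbourhoods and combine the corresponding words by $W_\vee$.
\end{proof}

\section{Formulas and Reports}
\label{sect:reports}

Proposition \ref{prop:tests} says nothing about the length of $W$. We will need to control lengths, and therefore reduce all computations to finitely many tests. In this section we consider an arbitrary set of letters. An \df{assignment} $h$ is a map from this set to $\LH$, extended to words in the natural way.

\begin{definition}
\begin{itemize}
\item A \df{literal} is a test $(K_0,K_1)$ in $\LH^m$ together with an $m$-tuple $\mathbf w$ of words. It \df{holds} at $h$ iff $h(\mathbf w)\in K_1$, and \df{fails} at $h$ iff $h(\mathbf w)\in K_0$.
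\item A \df{formula} is built from literals by the binary operations $\wedge$ and $\vee$. The formula $\Phi\wedge\Phi'$ holds iff both parts hold, and fails iff at least one part fails. The formula $\Phi\vee\Phi'$ holds iff at least one part holds, and fails iff both parts fail. The \df{depth} of a formula is the height of its binary tree.
\item A \df{report} is a finite family of pairs $(\Phi_i,c_i)$, each consisting of a formula and a real number, its \df{label}. The \df{size} of a report is the number of pairs, and its depth is the maximal depth of the $\Phi_i$.
\item A report \df{gives $y\in\R$ within $\eps$} at $h$ iff some $\Phi_i$ holds at $h$ and every $\Phi_i$ with $|c_i-y|>\eps$ fails at $h$.
\end{itemize}
\end{definition}
A formula may neither hold nor fail, but it cannot do both. Conjunctions and disjunctions of several formulas are always arranged as balanced binary trees. The empty disjunction is the test $(\LH,\varnothing)$ applied to the empty word; it always fails.

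\subsection{Arithmetic}

Let $\chi:=\tr\circ\Ad$ be the character of the adjoint representation of $\LH$. As in Kitaev's phase estimation \cite{Kit}, we obtain $\chi(u)$ with high precision from rough information on the powers of $u$.

\begin{lemma}
\label{lem:char}
There is a finite set of tests with the following property. For every word $w$ and every integer $b\geq1$ there is a report of size $2^{O(b)}$ and depth $O(b)$ that gives $\chi(h(w))$ within $2^{-b}$ at every $h$. Its literals are tests from that set, applied to powers $w^k$ with $1\leq k\leq 2^{O(b)}$. The implied constants depend on $\LH$ only.
\end{lemma}
\begin{proof}
Put $N:=\dim\LH$, $q:=16N$ and $k_*:=2^bq^{4N^2}$.
\begin{itemize}
\item If $|\chi(u^k)-\chi(v^k)|\leq\frac12$ for $1\leq k\leq k_*$, then $|\chi(u)-\chi(v)|\leq2^{-b}$.

Let $Z$ be the set of all eigenvalues of $\Ad u$ and $\Ad v$. Let $\nu(z)$ be the multiplicity of $z$ for $\Ad u$ minus that for $\Ad v$. Fewer than $2N^2$ nonzero distances occur in $Z$. Hence for one of the numbers $K=2^bq^{2i}$ with $0\leq i\leq2N^2$, none of these distances lies in the interval $(\frac1{qK},\frac qK)$. Then $Z$ splits into clusters of diameter at most $\frac1{qK}$ and mutual distance at least $\frac qK$. For $z_0\in Z$ we have
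\[
\frac1K\sum_{k=1}^Kz_0^{-k}\bigl(\chi(u^k)-\chi(v^k)\bigr)=\sum_{z\in Z}\nu(z)\,\frac1K\sum_{k=1}^K(z/z_0)^k .
\]
The inner average is $\frac2q$-close to $1$ if $z$ is in the cluster of $z_0$, and $\frac2q$-close to $0$ otherwise. Since $\sum|\nu(z)|\leq2N$, the sum of $\nu$ over this cluster has modulus at most $\frac12+\frac{4N}q<1$. Being an integer, it vanishes. Consequently $|\chi(u)-\chi(v)|=|\sum\nu(z)z|\leq\frac{2N}{qK}\leq2^{-b}$.

\item Construction of the report

For each $x\in\frac18\Z\cap[-N,N]$ take the test with $K_0=\{|\chi-x|\geq\frac38\}$ and $K_1=\{|\chi-x|\leq\frac14\}$. The function $u\mapsto\chi(u^k)$ is $O(k)$-Lipschitz. So there is a set $V\subseteq\LH$ of $O(k_*^N)$ elements such that for every $u\in\LH$ some $v\in V$ satisfies $|\chi(u^k)-\chi(v^k)|\leq\frac18$ for all $1\leq k\leq k_*$. For $v\in V$ let $\Phi_v$ be the conjunction, over these $k$, of the test with $x$ nearest to $\chi(v^k)$, applied to $w^k$. Give it the label $\chi(v)$.

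By the choice of $V$, some $\Phi_v$ holds at $h$. If $\Phi_v$ does not fail, then $u=h(w)$ and $v$ satisfy the hypothesis of the first item.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lem:lip}
Let $Y=\eps_0\Z\cap[-y_0,y_0]$, where $y_0$ is a positive multiple of $\eps_0>0$. Let $f:\R^m\to\R$ be $L$-Lipschitz for the maximum norm. From $m$ reports of size at most $2^b$, $b\in\N$, and depth at most $D$ one can build a report $(\Phi_c,c)_{c\in Y}$ of depth at most $D+m(b+1)$ with the following property. Whenever the given reports give $y_1,\ldots,y_m$ within $\eps\geq\eps_0$ at $h$, and $|f(y_1,\ldots,y_m)|\leq y_0$, the new report gives $f(y_1,\ldots,y_m)$ within $(L+1)\eps$ at $h$. Apart from the empty disjunction, no new literals occur.
\end{lemma}
\begin{proof}
For each choice of one pair from every given report, with labels $c_1,\ldots,c_m$, form the conjunction of the chosen formulas. Attach it to a point of $Y$ nearest to $f(c_1,\ldots,c_m)$. Let $\Phi_c$ be the disjunction of all conjunctions attached to $c$. One of the conjunctions holds at $h$. If a conjunction attached to $c$ does not fail, then $|c_i-y_i|\leq\eps$ for all $i$, whence $|c-f(y_1,\ldots,y_m)|\leq L\eps+\eps_0$.
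\end{proof}

\subsection{Relays}

\begin{lemma}
\label{lem:word}
For every formula $\Phi$ and every $n$-tuple $\rho$ of letters there is a word $W_{\Phi,\rho}$ in the letters of $\Phi$ and $\rho$ with the following property. Whenever $h(\rho)\in R$, the element $h(W_{\Phi,\rho})$ is $h(\rho)$-true if $\Phi$ holds at $h$, and false if $\Phi$ fails at $h$.

If $\Phi$ has depth $D$, its tests are taken from a fixed finite set, and the words in its literals have length at most $\ell\geq1$, then $W_{\Phi,\rho}$ has length at most $2^{O(D+1)}\ell$.
\end{lemma}
\begin{proof}
For a literal use $W(\rho,\mathbf w)$ with $W$ from Proposition \ref{prop:tests}. Then replace $\wedge$ and $\vee$ by $W_\wedge(\rho,\cdot,\cdot)$ and $W_\vee(\rho,\cdot,\cdot)$. Both claims follow by induction on the depth from Proposition \ref{prop:gates}.
\end{proof}

The word $W_{\Phi,\rho}$ is useful only if $h(\rho)\in R$, and we will not know in advance for which $\rho$ this is the case. Therefore we try all candidates and test afterwards which results can be trusted. Fix compact saturated neighbourhoods $R_0,R_1$ of $r^*$ with $R_0\subseteq\inter R_1$ and $R_1\subseteq\inter R$. We define two tests:
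\begin{align*}
\mathsf{read}:\quad&K_0=\{(r,u)\mid r\notin\inter R\text{ or }\dist(u,e)\leq\delta\},\\
&K_1=\{(r,u)\mid r\in R_1\text{ and }\dist(u,r_1)\leq\delta\};\\
\mathsf{idle}:\quad&K_0=R_0,\qquad K_1=\LH^n\setminus\inter R_1.
\end{align*}

\begin{definition}
Let $Y\subseteq\R$ be finite, let $\mathcal R$ be a finite nonempty set of $n$-tuples of letters, and let a letter $b_{c,\rho}$ be given for all $c\in Y$ and $\rho\in\mathcal R$. The \df{relay} for these data is the report that consists of all pairs $(\mathsf{read}(\rho,b_{c,\rho}),c)$ and of the pair $\bigl(\bigwedge_{\rho\in\mathcal R}\mathsf{idle}(\rho),0\bigr)$.
\end{definition}

\begin{lemma}
\label{lem:relay}
Let $h$ be an assignment and $y\in\R$. Assume that $|y|\leq\eps$ or that $h(\rho)\in R_0$ for some $\rho\in\mathcal R$. Then the relay gives $y$ within $\eps$ at $h$ in each of the following cases:
\begin{enumerate}
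\item $h(\rho)\notin R$ for all $\rho\in\mathcal R$.
\item Some report $(\Phi_c,c)_{c\in Y}$ gives $y$ within $\eps$ at $h$, and $h(b_{c,\rho})=h(W_{\Phi_c,\rho})$ for all $c$ and $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|y|>\eps$, then $\bigwedge\mathsf{idle}(\rho)$ fails by assumption. In the first case this formula holds and all the others fail, so we are done.

In the second case, let $|c-y|>\eps$. Then $\Phi_c$ fails. For each $\rho$, either $h(\rho)\notin R$ or $h(b_{c,\rho})$ is false; so $\mathsf{read}(\rho,b_{c,\rho})$ fails. It remains to find a formula that holds. If $h(\rho)\in R_1$ for some $\rho$, choose $c$ such that $\Phi_c$ holds; then $\mathsf{read}(\rho,b_{c,\rho})$ holds. Otherwise $\bigwedge\mathsf{idle}(\rho)$ holds.
\end{proof}

\section{Flows on Kazhdan Groups}
\label{sect:flows}

Let $\Gamma$ be a finitely presented group with property (T), and let $S$ be a finite generating set. The example we need is $SL(3,\Z)$, see \cite{BHV,Mil}. Property (T) enters only through the following result of Bader, Gelander and Monod \cite[Corollary D and the remark after it]{BGM}.

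\begin{theorem}
\label{thm:BGM}
Let $\Gamma$ act by homeomorphisms on a compact Hausdorff space $X$. Let $b$ be a map from $\Gamma$ to the finite signed Radon measures on $X$ with $b(gg')=b(g)+g\,b(g')$. Then there is such a measure $\nu$ with $b(g)=\nu-g\nu$ for all $g\in\Gamma$.
\end{theorem}

We write $|g|$ for the word length and $B(g,a):=\{g'\mid|g^{-1}g'|\leq a\}$.

\begin{definition}
A \df{flow} is a function $\Psi:\Gamma\times S\to\R$. Its \df{divergence} is
\[
\dv\Psi(g):=\sum_{s\in S}\bigl(\Psi(g,s)-\Psi(gs^{-1},s)\bigr).
\]
We put $|\Psi(g)|:=\max_s|\Psi(g,s)|$ and let $\Gamma$ act on flows by $(g\Psi)(g',s):=\Psi(g^{-1}g',s)$.
\end{definition}
Thus $\Psi(g,s)$ is the amount that flows from $g$ to $gs$ in the Cayley graph.

\begin{proposition}
\label{prop:rule}
There are $a\in\N$, $\Lambda\geq1$, $\eta\in(0,1]$ and a $\Gamma$-equivariant map $T$ from flows to flows, such that:
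\begin{enumerate}
\item $T\Psi(g,s)$ is a Lipschitz function of the values of $\Psi$ on $B(g,a)\times S$.
\item $\dv T\Psi=\dv\Psi$ and $|T\Psi-\Psi|\leq\Lambda$ everywhere.
\item If $|\Psi|\leq1$ and $|\dv\Psi|\leq\eta$ on $B(g,a)$, then $|T\Psi(g)|\leq\frac12$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X$ be the space of divergence-free flows with $|\Psi|\leq1$. It is compact for pointwise convergence. For a word $w$ in $S$ let $z_w$ be the unit flow along the path that starts at $e$ and spells $w$. Then $z_{ww'}=z_w+wz_{w'}$. Let $q$ run through a finite set of defining relators. The flows $z_q$ are finitely supported and divergence-free. For a family $\theta=(\theta_q)$ in $C(X)$ define $\partial\theta\in C(X)^S$ by
\[
(\partial\theta)_s(\Psi):=\sum_q\sum_{g\in\Gamma}z_q(g,s)\,\theta_q(g\Psi).
\]
\begin{itemize}
\item The tuple of functions $p_s(\Psi):=\Psi(e,s)$ lies in the closure of the image of $\partial$.

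Let $(\nu_s)_{s\in S}$ be a tuple of measures that annihilates this image. Put
\[
b(w):=\sum_{g,s}z_w(g,s)\,g\nu_s .
\]
Then $b(s)=\nu_s$ and $b(ww')=b(w)+w\,b(w')$, and the assumption says that $b(q)=0$ for all relators $q$. So $b$ descends to $\Gamma$. By Theorem \ref{thm:BGM} we have $\nu_s=\nu-s\nu$ for some $\nu$, and therefore
\[
\sum_s\int_Xp_s\,d\nu_s=\int_X\dv\Psi(e)\,d\nu(\Psi)=0 .
\]
The claim follows from the Hahn-Banach theorem.

\item Definition of $T$

Choose $\theta$ with $|p_s-(\partial\theta)_s|<\frac14$ on $X$ for all $s$. By the Stone-Weierstrass theorem we may take each $\theta_q$ to be a polynomial in finitely many coordinates. Extend it to all flows by first truncating these coordinates to $[-1,1]$. The extension is bounded and Lipschitz. Put
\[
T\Psi:=\Psi-\sum_q\sum_{g\in\Gamma}\theta_q(g^{-1}\Psi)\,gz_q .
\]
The sum is locally finite, and $T$ is equivariant. The first two assertions hold for large $a$ and $\Lambda$. On $X$ we have $T\Psi(e,s)=(p_s-(\partial\theta)_s)(\Psi)$, hence $|T\Psi(e)|<\frac14$.

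\item Third assertion

If it failed for all $a$ and $\eta$, there would be flows $\Psi_i$ with $|\Psi_i|\leq1$ and $|\dv\Psi_i|\leq1/i$ on $B(e,i)$, but with $|T\Psi_i(e)|>\frac12$. A subsequence converges pointwise to some $\Psi\in X$, and $|T\Psi(e)|\geq\frac12$. This is a contradiction.\qedhere
\end{itemize}
\end{proof}

For $K>0$ put $T_K\Psi:=K\,T(\Psi/K)$. All these maps have the same Lipschitz constant. Let $T^{(m)}$ be the map that applies $T_K$ successively for the $2m$ values $K=2^m,2^{m-1},\ldots,2^{-m+1}$. Finally, put $C:=(1+2\Lambda)/\eta$.

\begin{corollary}
\label{cor:rule}
Let $2^m\geq C$, and let $|\Psi|\leq2^m$ and $|\dv\Psi|\leq1$ everywhere. Then:
\begin{enumerate}
\item $\dv T^{(m)}\Psi=\dv\Psi$ and $|T^{(m)}\Psi|\leq C$. All intermediate flows are bounded by $2^m$.
\item If $\dv\Psi=0$ on $B(g,2am)$, then $|T^{(m)}\Psi(g)|\leq2^{-m}$.
\end{enumerate}
\end{corollary}
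\begin{proof}
As long as $K\geq1/\eta$, the step $T_K$ reduces the bound on the flow from $K$ to $K/2$. After these steps the flow is bounded by $1/\eta$, and the remaining steps together change it by at most $2\Lambda/\eta$. In the situation of the second assertion, induction shows that after $i$ steps the flow is bounded by $2^{m-i}$ on $B(g,a(2m-i))$.
\end{proof}

\section{Loops in a Plane}
\label{sect:plane}

In this section $E$ is a two-dimensional linear subspace of $\R^d$, and $\ga=(\alpha_1,\ldots,\alpha_n)$ is a tuple of loops in $E$ based at $0$.

\subsection{Infinite Words}

\begin{lemma}
\label{lem:infinite}
For $j\geq1$ let $\mathcal X_j$ be a set of loops of the form $g\alpha_i$, where $g:E\to\R^d$ is linear of norm at most $\sigma_j$. Let $\mathcal B_1,\mathcal B_2,\ldots$ be disjoint sets of symbols. For each $b\in\mathcal B_j$ let $W_b$ be a word in $\mathcal X_j\cup\mathcal B_{j+1}$ of length at most $\ell_j$, where $\ell_j$ is a positive integer. Assume
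\[
\sum_j\sigma_j(\ell_1\cdots\ell_j)^k<\infty\qquad\text{for all }k\in\N .
\]
Then there are smooth loops $\beta_b$ at $0$ such that each $\beta_b$ is, up to parametrization, the loop obtained from $W_b$ by replacing every symbol $b'$ by $\beta_{b'}$. The lengths of the $\beta_b$ with $b\in\mathcal B_j$ tend to zero as $j\to\infty$.
\end{lemma}
\begin{proof}
Reparametrize the $\alpha_i$ such that they are smooth and constant near their ends. Pad $W_b$ with constant loops to length exactly $\ell_j$, and spend the same time on each letter. For $b\in\mathcal B_j$ let $\beta_b^N$ be constant if $j\geq N$. If $j<N$, define it by downward induction as $W_b$ with every $b'$ replaced by $\beta^N_{b'}$. These loops are smooth.

Let $j\leq N$ and divide $[0,1]$ into $\ell_j\cdots\ell_N$ equal intervals. On each of them, $\beta_b^{N+1}-\beta_b^N$ is zero or an affine reparametrization of a member of $\mathcal X_N$. So its $C^k$-norm is at most $C_k\sigma_N(\ell_1\cdots\ell_N)^k$, where $C_k$ depends on $k$ and $\ga$ only. These bounds are summable over $N$. Hence $\beta_b^N$ converges in $C^\infty$ to a loop $\beta_b$, and the defining relations pass to the limit. The case $k=1$ gives the statement on the lengths.
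\end{proof}

\subsection{A Paradoxical Identity}

The next theorem does not refer to any measure. It concerns the smooth $\LH$-connections $A$ in the trivial bundle over $\R^d$. Linear maps act on them by pullback: $h_{g^*A}(\gamma)=h_A(g\gamma)$.

\begin{theorem}
\label{thm:plane}
There is a continuous $\Aut\LH$-invariant function $\xi:\LH^n\to[0,1]$ with $\xi(r^*)=1$ such that $A\mapsto\xi(h_A(\ga))$ is a uniform limit of finite sums of functions
\[
A\longmapsto f(A)-f(g^*A),
\]
where $f$ is cylindrical and $g\in SL(d,\R)$.
\end{theorem}
\begin{proof}
We first write the function, up to a shift, as the divergence of a bounded flow that depends equivariantly on $A$. Then we show that the values of this flow are uniformly close to cylindrical functions.
\begin{itemize}
\item Choice of $\xi$

Suppose that $\chi(w(r))=\chi(w(r^*))$ for all words $w$. Since $\chi(u)=\dim\LH$ only for $u=e$, the closure of the set of all $(w(r^*),w(r))$ is then the graph of an injective continuous endomorphism of $\LH$. This is an automorphism, so $r\in\inter R_0$. By compactness of $\LH^n\setminus\inter R_0$, there are thus a finite set $\mathcal W$ of words and a number $\lambda>0$ such that
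\[
\xi(r):=\max\Bigl\{0,\;1-\lambda\sum_{w\in\mathcal W}\bigl|\chi(w(r))-\chi(w(r^*))\bigr|\Bigr\}
\]
vanishes outside $R_0$.

\item Choice of $\Gamma$

The companion matrix $t$ of $z^3-z-1$ lies in $SL(3,\Z)$ and has two non-real eigenvalues of modulus less than one. Embed $SL(3,\Z)$ as a block into $SL(d,\R)$, and conjugate it such that $E$ becomes the real invariant plane of these eigenvalues. Call the resulting group $\Gamma$. Then
\[
\|t^k|_E\|=O(2^{-c_0k})\qquad\text{for }k\geq0,
\]
with some $c_0>0$. Choose a finite generating set $S$ containing $t$, and take $T$, $a$ and $C$ from Section \ref{sect:flows}.

\item Choice of scales

Consider the following functions of real variables: the sum and the difference of two numbers, $\xi$ as a function of the numbers $\chi(w(r))$, and the components of the maps $T_K$. There is an $L\geq2$ such that each of them has at most $L$ arguments and is $L$-Lipschitz for the maximum norm. Fix an integer $\kappa\geq1+4\log_2(L+1)$ with $2^\kappa\geq C$. For $j\geq1$ put
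\[
k_j:=2^{\kappa^j},\qquad m_j:=\kappa^{j+1},\qquad\eps_j:=2^{-m_j},\qquad a_j:=2a(m_1+\cdots+m_{j-1}).
\]
Then we have
\begin{equation}
\label{eq:scales}
k_j\geq C,\qquad k_{j+1}=2^{m_j},\qquad(L+1)^{4m_j}\eps_{j+1}\leq\eps_j .
\end{equation}
From now on, implied constants may depend on all choices made so far, but not on $j$ or $A$. For instance, $m_{j+2}$ and $a_{j+2}$ are $O(m_j)$.

\item The flows

Given $A$, put $\xi_k(g):=\xi(h_A(gt^k\ga))$. For fixed $g$ the loops $gt^k\ga$ shrink to $0$, with lengths tending to zero. So $\xi_k(g)=0$ for large $k$. Define a flow $J_j$ by
\[
J_j(g,t):=-\sum_{k_j<k\leq k_{j+1}}\xi_k(g),\qquad J_j(g,s):=0\quad\text{for }s\neq t .
\]
From $\xi_k(gt^{-1})=\xi_{k-1}(g)$ we get $\dv J_j=\xi_{k_j}-\xi_{k_{j+1}}$. For each $N$ let $\Psi^N_N:=0$ and $\Psi_j^N:=T^{(m_j)}(\Psi_{j+1}^N+J_j)$ for $j<N$. Downward induction gives $\dv\Psi_j^N=\xi_{k_j}-\xi_{k_N}$ and $|\Psi_j^N|\leq C$. Indeed, Corollary \ref{cor:rule} applies in each step, since the divergence is bounded by $1$ and $C+|J_j|\leq2^{m_j}$ by \eqref{eq:scales}.

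Let $\Psi_j=\Psi_j^A$ be the pointwise limit of $\Psi_j^N$ along a free ultrafilter on $\N$, the same for all $A$ and $j$. Then
\begin{equation}
\label{eq:flows}
\Psi_j=T^{(m_j)}(\Psi_{j+1}+J_j),\qquad\dv\Psi_j=\xi_{k_j},\qquad|\Psi_j|\leq C .
\end{equation}
Since $T$ is equivariant, we also have
\begin{equation}
\label{eq:equiv}
\Psi_j^{g^*A}(e,s)=\Psi_j^A(g,s).
\end{equation}
Let $\mathcal R_j:=\{g't^{k_j}\ga\mid|g'|\leq a_{j+1}\}$. For $|g|\leq a_j$ we have $B(g,2am_j)\subseteq B(e,a_{j+1})$. So the second part of Corollary \ref{cor:rule} shows, for $|g|\leq a_j$:
\begin{equation}
\label{eq:small}
|\Psi_j(g)|\leq\eps_j\quad\text{or}\quad h_A(\rho)\in R_0\text{ for some }\rho\in\mathcal R_j .
\end{equation}

\item The recursion as a tree

Let $|g|\leq a_j$ and $s\in S$. The first equation in \eqref{eq:flows} computes $\Psi_j(g,s)$ by a finite rooted tree that does not depend on $A$. Its leaves carry the numbers
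\[
\Psi_{j+1}(g',s')\qquad\text{and}\qquad\chi\bigl(h_A(w(g't^k\ga))\bigr)
\]
with $|g'|\leq a_{j+1}$, $s'\in S$, $w\in\mathcal W$ and $k_j<k\leq k_{j+1}$. Each inner node applies one of the functions listed in the choice of $L$. We need one layer for $\xi$, at most $m_j$ layers for the sum in $J_j$, one layer for the subtraction, and $2m_j$ layers for $T^{(m_j)}$. So the height is at most $4m_j$. By Corollary \ref{cor:rule}, the values at all inner nodes lie in $[-2^{m_j},2^{m_j}]$.

\item The words

Put $Y_j:=\eps_{j+1}\Z\cap[-2^{m_j},2^{m_j}]$. Our letters are the loops $g\alpha_i$ with $g\in\Gamma$, together with the symbols in the sets
\[
\mathcal B_j:=\{b^{j,g,s}_{c,\rho}\mid|g|\leq a_j,\ s\in S,\ c\in Y_j,\ \rho\in\mathcal R_j\}.
\]
Let $\Rel_{j,g,s}$ be the relay for $Y_j$, $\mathcal R_j$ and the symbols $b^{j,g,s}_{c,\rho}$. It has size $2^{O(m_j)}$ and depth $O(m_j)$.

Now take the tree for $\Psi_j(g,s)$. To a leaf $\Psi_{j+1}(g',s')$ attach the report $\Rel_{j+1,g',s'}$. To a leaf with a character attach the report of Lemma \ref{lem:char} with precision $\eps_{j+1}$. At every inner node apply Lemma \ref{lem:lip} with $Y=Y_j$. At the root we obtain a report $(\Phi^{j,g,s}_c,c)_{c\in Y_j}$. For $b=b^{j,g,s}_{c,\rho}$ let $W_b$ be the word that Lemma \ref{lem:word} assigns to $\Phi^{j,g,s}_c$ and $\rho$. Note that the relays are defined in terms of symbols only. So there is no circularity, and nothing in this item depends on $A$.

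\item The loops

All reports in the tree have size $2^{O(m_j)}$. Hence each of its at most $4m_j$ layers adds $O(m_j)$ to the depth, and $\Phi^{j,g,s}_c$ has depth $O(m_j^2)$. The words in its literals have length $2^{O(m_j)}$. Its tests come from one finite set: those of Lemma \ref{lem:char}, $\mathsf{read}$, $\mathsf{idle}$ and $(\LH,\varnothing)$. So the length of $W_b$, $b\in\mathcal B_j$, is bounded by some
\[
\ell_j=2^{O(m_j^2)} .
\]
The letters of $W_b$ are symbols in $\mathcal B_{j+1}$ and loops $g't^k\alpha_i$ with $|g'|\leq a_{j+2}$ and $k\geq k_j$. For these, the norm of $g't^k|_E$ is bounded by some
\[
\sigma_j=2^{O(m_j)-c_0k_j}.
\]
Now $\ell_1\cdots\ell_j=2^{O(m_j^2)}$, while $k_j=2^{m_j/\kappa}$ grows faster than $m_j^2$. Therefore Lemma \ref{lem:infinite} applies and yields smooth loops $\beta_b$. Every connection $A$ defines an assignment $h_A$ of all letters by $h_A(b):=h_A(\beta_b)$, and we have
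\begin{equation}
\label{eq:words}
h_A(b)=h_A(W_b)\qquad\text{for all symbols }b .
\end{equation}

\item For every $A$, $j$, $s$ and $|g|\leq a_j$, the report $\Rel_{j,g,s}$ gives $\Psi^A_j(g,s)$ within $\eps_j$ at $h_A$.

Fix $A$. By \eqref{eq:small}, the general assumption of Lemma \ref{lem:relay} is satisfied. The loops in $\mathcal R_j$ are based at $0$ and have length $O(\sigma_j)$. Since $A$ is smooth and $(e,\ldots,e)\notin R$, we have $h_A(\rho)\notin R$ for all $\rho\in\mathcal R_j$ as soon as $j$ is large, depending on $A$. For these $j$ the claim is the first case of Lemma \ref{lem:relay}.

We proceed by downward induction. If the claim is true for $j+1$, then the reports at the leaves of the tree for $\Psi_j(g,s)$ give the values of these leaves within $\eps_{j+1}$. By Lemma \ref{lem:lip} and \eqref{eq:scales}, the report at the root gives $\Psi_j(g,s)$ within $\eps_j$. By \eqref{eq:words}, the second case of Lemma \ref{lem:relay} proves the claim for $j$.

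\item Conclusion

For the tests $\mathsf{read}$ and $\mathsf{idle}$ choose continuous $\Aut\LH$-invariant functions with values in $[0,1]$ that are $0$ on $K_0$ and $1$ on $K_1$. Replacing $\wedge$ by the minimum, we obtain for each pair $(\Phi_i,c_i)$ of $\Rel_{j,e,s}$ a cylindrical function $u_i$. It is $1$ where $\Phi_i$ holds and $0$ where $\Phi_i$ fails. The function
\[
f_{j,s}:=\frac{\sum_ic_iu_i}{\max\{1,\sum_iu_i\}}
\]
is cylindrical. By the previous item, $\sum_iu_i(A)\geq1$, and $f_{j,s}(A)$ is an average of labels that are $\eps_j$-close to $\Psi_j^A(e,s)$. Hence $|f_{j,s}(A)-\Psi^A_j(e,s)|\leq\eps_j$ for all $A$. Evaluating $\dv\Psi_j=\xi_{k_j}$ at $e$ and using \eqref{eq:equiv}, we get
\[
\Bigl|\,\xi(h_A(t^{k_j}\ga))-\sum_{s\in S}\bigl(f_{j,s}(A)-f_{j,s}((s^{-1})^*A)\bigr)\Bigr|\leq2\,|S|\,\eps_j\qquad\text{for all }A .
\]
The difference $\xi(h_A(\ga))-\xi(h_A(t^{k_j}\ga))$ is itself of the required form, and $\eps_j\to0$.\qedhere
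\end{itemize}
\end{proof}

\section{Diffeomorphism-Invariant Measures}
\label{sect:main}

We return to the bundle $P$ over $M$ and fix an invariant state on $\alg$. It remains to pass from arbitrary contractible immersive loops to loops in a common plane. A diffeomorphism cannot do this in general. Recurrence, however, allows us to move the loops one at a time.

\begin{definition}
A loop $\gamma\in\mathcal L_p$ is \df{controlled} by a set $\mathcal C\subseteq\mathcal L_p$ iff there is a countable $\mathcal C'\subseteq\mathcal C$ such that, almost surely, $h(\gamma)$ lies in the closed subgroup generated by $h(\mathcal C')$.
\end{definition}
Products and inverses of loops controlled by $\mathcal C$ are controlled by $\mathcal C$. Control is transitive, and it is preserved if the base point of all loops is moved along one path.

\begin{lemma}
\label{lem:recur}
Let $\alpha$ be a loop at $0$ in some chart, and let $\psi$ be a diffeomorphism of $\R^d$ that is the identity near $0$. Then, for every $N_0$, the loop $\psi\alpha$ is controlled by $\{2^{-N}\alpha\mid N\geq N_0\}$.
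\end{lemma}
\begin{proof}
The diffeomorphism $z\mapsto\psi(\frac12\psi^{-1}(z))$ shifts the sequence of loops $\psi(2^{-N}\alpha)$, $N\geq0$. Hence their parallel transports form a stationary sequence in $\LG$. By Poincar\'e's recurrence theorem, its first term is almost surely an accumulation point. For large $N$ we have $\psi(2^{-N}\alpha)=2^{-N}\alpha$.
\end{proof}

\begin{lemma}
\label{lem:shrink}
Every contractible immersive loop is controlled by the immersive loops in any given neighbourhood of its base point.
\end{lemma}
\begin{proof}
Call a loop with this property shrinkable. Immersive loops in a chart are shrinkable by Lemma \ref{lem:recur}. Let $\gamma$ be shrinkable, and let $c$ be an immersive path that lies in a chart and ends at the base point of $\gamma$. Then $c\gamma c^{-1}$ is controlled by immersive loops in that chart, hence shrinkable. By subdivision, the same is true for every immersive path $c$. Finally, cut a null-homotopy of the given loop into small squares and replace the inner edges by short geodesics. This writes the loop as a product of lassos $c\gamma c^{-1}$ with $c$ and $\gamma$ immersive or constant, and with $\gamma$ in a chart.
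\end{proof}

\begin{definition}
For $h\in\Ab_p$ let $\Hol_0(h)$ be the closed subgroup of $\LG$ generated by the $h(\gamma)$ for all contractible immersive $\gamma\in\mathcal L_p$. We call $h$ \df{large} iff $\pi(\Hol_0(h))=\LH$ for at least one simple factor $\pi:\LG\to\LH$.
\end{definition}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Let $\dim M\geq3$, and let $\LG$ be a non-abelian compact connected Lie group. Then the large generalized connections form an open and dense subset of $\Ab_p$. This subset has measure zero for every invariant state on $\alg$.
\end{theorem}
\begin{proof}
\begin{itemize}
\item Openness and denseness

By Lemma \ref{lem:open}, every subset of $\LH$ that generates a dense subgroup has a finite subset that does so. Hence the large elements form the union of the open sets
\begin{equation}
\label{eq:open}
\{h\mid\pi(h(\gc))\text{ is generating}\},
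\end{equation}
where $\pi$ is a simple factor and $\gc$ a finite tuple of contractible immersive loops.

Finitely many piecewise smooth loops always miss some small ball. Any $A\in\A$ can be modified inside this ball such that given triangles there, meeting only in a common vertex, have prescribed parallel transports, cf.\ \cite[Proposition A.1]{Fweb}. Choosing these suitably makes $h_A$ large without changing it on the given loops. This proves denseness.

\item Reduction to a chart

Fix an invariant state and a simple factor $\pi$. Call a finite tuple $\gc$ of loops with common base point \emph{essential} iff \eqref{eq:open} has positive measure. This property is not affected by moving the base point. If all members of an essential tuple are controlled by $\mathcal C$, then some finite tuple in $\mathcal C$ is essential. This follows from the first sentence of the previous item, since a countable set has only countably many finite subsets.

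For a Radon measure, any union of open null sets is a null set. So we suppose that some tuple of contractible immersive loops is essential, and look for a contradiction. By Lemma \ref{lem:shrink} we may assume that it lies in a chart. We fix a smooth function $\zeta:\R\to\R$ with $\zeta(1)=1$ and support in $[\frac12,2]$.

\item Reduction to triangles

Since $d\geq3$, the tangent lines to the smooth pieces of our loops cover a Lebesgue null set only. Choose the origin outside this set and move the base point there along a straight segment. Each loop is now a product of loops $[0,x]\,\gamma\,[y,0]$, where $\gamma:[s,s+\eps]\to\R^d$ is a smooth subarc from $x$ to $y$ and $\eps$ is as small as we like.

By compactness, $x$ and $(y-x)/\eps$ are uniformly linearly independent for small $\eps$. So there are linear forms $\lambda_0,\lambda_1$ dual to $x,\,y-x$, of norms $O(1)$ and $O(1/\eps)$. The function $v(u):=\gamma(s+u\eps)-x-u(y-x)$ on $[0,1]$ vanishes at $0$ and $1$. It has a smooth extension to $\R$ with support in $[-1,2]$ and $|v|+|v'|=O(\eps^2)$. Put
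\[
\psi(z):=z+\zeta(\lambda_0z)\,v\Bigl(\frac{\lambda_1z}{\lambda_0z}\Bigr).
\]
The differential of $\psi$ is everywhere $O(\eps)$-close to the identity, so $\psi$ is a diffeomorphism for small $\eps$. It is the identity near $0$, fixes $[0,x]$ and $[0,y]$ pointwise, and maps $[x,y]$ to $\gamma$. By Lemma \ref{lem:recur}, the loop $[0,x]\,\gamma\,[y,0]$ is controlled by nondegenerate triangles. Hence some tuple of such triangles is essential.

\item Reduction to a plane

Choose a linear projection $z\mapsto\bar z$ onto a plane $E$ that collapses no edge of these triangles. Translate the coordinates such that $0$ lies on none of the lines through the projected edges. Then $\bar x,\bar y$ is a basis of $E$ for every edge $[x,y]$. Join $0$ to each vertex $x$ by the path
\[
c_x(u):=u\bar x+u\,\zeta(u)\,(x-\bar x),\qquad0\leq u\leq1 .
\]
After moving the base point to $0$ along one of these paths, our triangles are products of loops $c_x\,[x,y]\,c_y^{-1}$. Given an edge $[x,y]$, write $\bar z=z_1\bar x+z_2\bar y$ and put
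\[
\psi(z):=z+\zeta(z_1+z_2)\bigl(z_1(x-\bar x)+z_2(y-\bar y)\bigr).
\]
This map translates each fibre of the projection within itself, so it is a diffeomorphism. It is the identity near $0$ and maps the triangle with vertices $0,\bar x,\bar y$ to $c_x\,[x,y]\,c_y^{-1}$. By Lemma \ref{lem:recur}, some tuple $\ga$ of loops in $E$, based at $0$, is essential.

\item Contradiction

The support of the law of $\pi(h(\ga))$ contains a generating tuple $r^*$. Reorder such that $r_1^*\neq e$, and apply Theorem \ref{thm:plane} to $\ga$ and $r^*$. Trivialize $P$ over the chart. Then every $A\in\A$ induces an $\LH$-connection on $\R^d$ with parallel transports $\pi\circ h_A$. So the approximation in Theorem \ref{thm:plane} takes place in $\alg$. The state vanishes on the approximating functions, hence on $\xi(\pi(h(\ga)))$. But $\xi$ is continuous and nonnegative with $\xi(r^*)=1$. This contradicts the choice of $r^*$.\qedhere
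\end{itemize}
\end{proof}

\begin{corollary}
\label{cor:equiv}
For $\dim M\geq3$ and compact connected $\LG$, the following are equivalent:
\begin{enumerate}
\item $\LG$ is abelian.
\item $\alg$ has a faithful invariant state.
\item The uniform state extends to an invariant state on $\alg$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\LG$ be non-abelian. A faithful state gives positive measure to the nonempty open set of large elements. By Lemma \ref{lem:open}, so does every extension of the uniform state, and on analytic manifolds even every extension of the state of \cite{AL}. Theorem \ref{thm:main} shows that none of these states is invariant.

The abelian case is that of \cite[Appendix A]{AL}; we recall the argument. The maps $\gamma\mapsto\exp\int_\gamma\vartheta$, for Lie algebra valued one-forms $\vartheta$, form a subgroup of $\LG^{\mathcal L_p}$, and $\Ab_p$ is a coset of its closure. The Haar measure on this coset has full support. It is the only state that is preserved by all translations $A\mapsto A+\vartheta$. So it is preserved by all automorphisms of $P$ and hence invariant. It extends the uniform state, which is characterized by translation invariance in the same way.
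\end{proof}

For the structure group of gravity, the theorem takes a more concrete form.

\begin{corollary}
\label{cor:su2}
Let $\dim M\geq3$ and $\LG=SU(2)$. For every $h$ in the support of an invariant state, $\Hol_0(h)$ is finite or has a circle as its identity component. In particular, for all contractible immersive loops $\alpha,\beta\in\mathcal L_p$ we have almost surely
\[
h\bigl([\alpha^{60},\beta^{60}]\bigr)=e .
\]
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, the image of $\Hol_0(h)$ in $SO(3)$ is a proper closed subgroup. So it is conjugate to a subgroup of $O(2)$, or it is one of $A_4$, $S_4$ and $A_5$. In the first case the sixtieth powers in $\Hol_0(h)$ lie in one maximal torus; in the other cases they are central.
\end{proof}

Circles do occur: for trivial $P$, the invariant state for $U(1)\subseteq SU(2)$ induces one for $SU(2)$.

The non-existence statements pass by restriction to every larger algebra, for instance to that of piecewise $C^1$ loops considered in \cite{AL}, or to that of cylindrical functions of open smooth paths. They do not conflict with the measures built from webs and hyphs \cite{BS,Fhyph}. Those use finite products of non-selfintersecting edges, whereas the loops $\beta_b$ run through infinitely many loops at one point. Our argument leaves open the case $\dim M=2$, and the question whether $\Hol_0(h)$ has to be virtually abelian for groups of higher rank as well. Nor does it decide whether there is a faithful invariant measure on the set of all homomorphisms of the hoop group. By the appendix, that set is in general larger than $\Ab_p$, so that such a measure would not define a state on $\alg$.

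\appendix
\section{Homomorphisms of the Hoop Group}

The \df{hoop group} $\mathcal{HG}$ is the quotient of $\mathcal L_p$ that identifies two loops iff they have the same parallel transport for all $A\in\A$. Obviously, $\Ab_p\subseteq\mathrm{Hom}(\mathcal{HG},\LG)$. For semisimple $\LG$, the corresponding inclusion is an equality in the analytic and in the immersive category \cite{AL,AM,Fweb}. For general smooth loops it is not.

\begin{proposition}
Let $\LG$ be non-abelian and $P$ be trivial. Then $\Ab_p\neq\mathrm{Hom}(\mathcal{HG},\LG)$.
\end{proposition}
\begin{proof}
Embed $\LG$ into some $U(N)$, and fix a chart with origin $p$.
\begin{itemize}
\item A loop $\beta$ whose parallel transports stay close to the identity

By a theorem of Thom \cite[Corollary 1.2]{Thom}, for each $k\geq1$ there is a nontrivial element $V_k$ of the free group $F_2$ with $\|V_k(u,v)-1\|\leq2^{-k}$ in operator norm for all $u,v\in U(N)$. Choose triangles $\alpha_k,\alpha_k'$ with vertex $0$, any two of which meet in $0$ only. If they shrink fast enough, Lemma \ref{lem:infinite} gives smooth loops $\beta_k=V_k(\alpha_k,\alpha_k')\,\beta_{k+1}$ with lengths tending to zero. For $\beta:=\beta_1$ and all $A\in\A$ we get
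\begin{equation}
\label{eq:product}
h_A(\beta)=\prod_{k=1}^\infty V_k\bigl(h_A(\alpha_k),h_A(\alpha_k')\bigr).
\end{equation}
Hence $\|h(\beta)-1\|\leq1$ for all $h\in\Ab_p$.

\item $\beta$ is not in the commutator subgroup of $\mathcal{HG}$.

Suppose that $\beta=[\gamma_1,\gamma_2]\cdots[\gamma_{2m-1},\gamma_{2m}]$ in $\mathcal{HG}$ with $m\geq1$, and put $K:=12m$. For each of the $2K$ triangles with index $k\leq K$, choose a small closed solid cylinder around a piece of its outer edge. We take the cylinders disjoint and such that each meets the union of all triangles in its axis only. In one such cylinder let $z$ be the coordinate along the axis and $\varrho$ the squared distance from it. The $\gamma_i$ project to a compact null set in the $(\varrho,z)$-plane. So they miss some rectangle $[\varrho_0,\varrho_1]\times[z_0,z_1]$ in the interior of the coordinate range. Consider the one-form $\varphi_1(\varrho)\varphi_2(z)\,dz$, where $\varphi_1$ is $1$ for $\varrho\leq\varrho_0$ and $0$ for $\varrho\geq\varrho_1$, and $\varphi_2$ has integral one and compact support in $(z_0,z_1)$.

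Let $A$ be a linear combination of these $2K$ forms with coefficients in the Lie algebra. Its parallel transports $g_1,\ldots,g_{2K}$ along our triangles can be prescribed arbitrarily, and those along all other triangles are trivial. The $\gamma_i$ meet the support of each form only inside the region $\{\varrho<\varrho_0,\ z_0<z<z_1\}$, where the form is exact. They enter and leave this region through its flat faces, and only finitely many visits reach the support. So $h_A(\gamma_i)$ is a fixed word in $g_1,\ldots,g_{2K}$. Choose these elements to generate a free subgroup of $\LG$ freely. By \eqref{eq:product}, the element $V_1\cdots V_K$ is then a product of $m$ commutators in the free product of $K$ copies of $F_2$, where $V_k$ is taken in the $k$-th copy.

This is excluded by a counting quasimorphism, cf.\ \cite{Rol}. For $w$ in the free product let $q(w)$ be the number of syllables of its normal form that equal some $V_k$, minus the number of those that equal some $V_k^{-1}$. Then $q(w^{-1})=-q(w)$ and $|q(ww')-q(w)-q(w')|\leq3$. So $|q|\leq3(4m-1)<K$ on products of $m$ commutators, whereas $q(V_1\cdots V_K)=K$.

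\item Conclusion

By the previous item, some character $\mathcal{HG}\to U(1)$ is nontrivial on $\beta$. Compose it with an embedding $U(1)\to\LG$. A suitable power of the result is a homomorphism $h:\mathcal{HG}\to\LG$ with $\|h(\beta)-1\|\geq\sqrt3$. By the first item, $h\notin\Ab_p$.\qedhere
\end{itemize}
\end{proof}

\end{document}
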